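# A direct proof of the Atiyah type vanishing theorem for proper cocompact actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhuang proved that the Kervaire semi-characteristic of a $(4n+1)$-manifold with a proper cocompact Lie group action vanishes if there are two independent invariant vector fields. His proof uses real $KK$-theory, the assembly map and a deformed Hodge theory. We derive the theorem from an averaging identity and a Schur complement, using only local elliptic theory and the spectral theorem. The same identity gives a short proof of his second theorem, that the analytic and topological semi-characteristics agree.

## 1. Introduction

Let $M$ be an oriented manifold without boundary, of dimension $m=4n+1$. Let a Lie group $G$ act on $M$ smoothly, properly and cocompactly, preserving the orientation. Neither $M$ nor $G$ need be connected, and $G$ need not be unimodular. Forms and Hilbert spaces are real.

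Fix a left Haar measure $dg$, and define the modular character $\chi$ by $d(g^{-1})=\chi(g)\,dg$. Call a form $\omega$ **twisted** if
$$g^*\omega=\chi(g)^{1/2}\omega\qquad\text{for all }g\in G.$$
The smooth twisted forms make up a subcomplex $\Omega$ of the de Rham complex. Its cohomology is finite dimensional (Proposition 2), and the Kervaire semi-characteristic is
$$k(M,G)=\sum_{i\text{ even}}\dim H^i(\Omega)\pmod 2 .$$

**Theorem A.** *If $M$ has two everywhere independent $G$-invariant vector fields, then $k(M,G)=0$. More generally, this holds if $M$ has a $G$-invariant field of oriented tangent $2$-planes.*

**Theorem B.** *The analytic semi-characteristic $\operatorname{ind}_2^G[\mathscr D_{\rm sig}]$, defined by the assembly map (see §5), equals $k(M,G)$.*

### Previous work

For closed $M$ and trivial $G$, the vanishing theorem is due to Atiyah [1, §4]. The first assertion of Theorem A, and Theorem B, are the two main results of Zhuang [11, Theorems 1.3 and 1.5]. His is the only earlier proof I know. It deduces Theorem A from Theorem B, and has four ingredients:

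1. a mod 2 index built from Kasparov's descent map, Kasparov products and the isomorphism $KKO(\mathbb R,Cl_{0,1})\cong\mathbb Z/2$;
2. the Gårding inequality of Mathai and Zhang [8] for Dirac operators compressed by a projection;
3. the Hodge theorem of Tang, Yao and Zhang [10] for a deformed Laplacian on invariant forms, whose extension to twisted forms is left to the reader in [11];
4. two compactness computations for bounded transforms of operators [11, Lemmas 4.4 and 5.2].

### What is new

The contribution of this note is the proof. Our proof of Theorem A, in §§2–4, uses none of the four ingredients and does not pass through Theorem B.

- Items 2 and 3 are replaced by the identity (3) below. It shows directly that the *ordinary* operator $d+d^*$ is self-adjoint on twisted forms. The Hodge theorem follows in a few lines, with no projection and no deformed operator.
- Items 1 and 4 are replaced by Lemma 3. One Schur complement reduces the theorem to the fact that a skew-symmetric matrix has even rank. No index is defined, and no homotopy invariance is used.

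Theorem B is proved separately in §5. There $KK$-theory enters only to unwind the definition of the index.

Several ideas are borrowed. The operators $S$, $J$ and $T$ below are Atiyah's [1]. Twisted sections with a cut-off norm, and the special role of the weight $\chi^{1/2}$, appear in [8] and in Bunke's appendix to it. Averaging against an inversion-invariant measure is familiar from constraint quantization [5]. Reduction to finite dimensions is the usual reason for the stability of the mod 2 index of [2].

### Standard facts used

Choose a $G$-invariant Riemannian metric, which exists by properness [9]. Let $d^*$ be the usual formal adjoint of $d$, and put $D=d+d^*$. We use two local facts, valid on any Riemannian manifold; see [7, Chapter III].

**(E1) Regularity.** If a form $\omega$ and the distribution $D\omega$ are in $L^2_{\rm loc}$, then $\omega\in W^{1,2}_{\rm loc}$. If moreover $D\omega$ is smooth, then $\omega$ is smooth.

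**(E2) Elliptic estimate and Rellich's lemma.** A set of $W^{1,2}$ forms $\phi$, supported in a fixed compact set and with $\|\phi\|_{L^2}+\|D\phi\|_{L^2}$ bounded, is precompact in $L^2$.

Recall that a self-adjoint or skew-adjoint operator has *compact resolvent* if its domain, with the graph norm, embeds compactly in the Hilbert space.

Identify vectors and covectors by the metric, and set
$$c(u)=u\wedge{}-\iota_u,\qquad \hat c(u)=u\wedge{}+\iota_u .$$
Then $D=\sum_i c(e_i)\nabla_{e_i}$ in a local orthonormal frame. Each $\hat c(u)$ is symmetric, and
$$\hat c(u)\hat c(w)+\hat c(w)\hat c(u)=2\,u\cdot w,\qquad c(u)\hat c(w)=-\hat c(w)c(u).\tag{1}$$

## 2. Hodge theory by averaging

Choose a *cut-off function*, that is, a function $\rho\in C_c^\infty(M)$ with
$$\int_G\rho(g^{-1}x)^2\,dg=1\qquad\text{for all }x\in M.$$
To construct one, use cocompactness to pick $f\in C_c^\infty(M)$ that does not vanish identically on any orbit. Then divide $f$ by the smooth positive invariant function $\big(\int_G f(g^{-1}x)^2dg\big)^{1/2}$.

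Write $\langle\ ,\ \rangle$ for the usual $L^2$ pairing of forms on $M$. Let $\mathcal H$ be the space of twisted $L^2_{\rm loc}$ forms, with
$$(\omega,\eta)=\langle\rho\omega,\rho\eta\rangle,\qquad \|\omega\|^2=(\omega,\omega).$$
Any compact set $K$ is covered by finitely many open sets $g\{\rho^2>\varepsilon\}$, with $g\in G$ and $\varepsilon>0$. The integral of $|\omega|^2$ over such a set is at most $\chi(g)\varepsilon^{-1}\|\omega\|^2$. Hence
$$\|\omega\|_{L^2(K)}\le C_K\|\omega\|\qquad(\omega\in\mathcal H).\tag{2}$$
So the norm defines the $L^2_{\rm loc}$ topology, and $\mathcal H$ is a Hilbert space.

Write $g\cdot\phi=(g^{-1})^*\phi$. For a compactly supported $L^2$ form $\phi$, put
$$A\phi=\int_G (g\cdot\phi)\,\chi(g)^{1/2}\,dg .$$
By properness, only a compact set of $g$ contributes over any compact subset of $M$. Thus $A$ preserves smoothness, and it commutes with $d$ and $d^*$ on compactly supported $W^{1,2}$ forms. Left invariance of $dg$ shows that $A\phi$ is twisted.

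**Lemma 1.** *For $\omega\in\mathcal H$ and compactly supported $\phi\in L^2$,*
$$A(\rho^2\omega)=\omega,\qquad (A\phi,\omega)=\langle\phi,\omega\rangle.\tag{3}$$

*Proof.* Since $\omega$ is twisted, $\chi(g)^{1/2}\,g\cdot(\rho^2\omega)=(g\cdot\rho)^2\,\omega$. Integrating over $G$ gives the first identity.

The $L^2$ adjoint of $g$ is $g^{-1}$, and the measure $\chi(g)^{1/2}dg$ is invariant under $g\mapsto g^{-1}$. So $A$ is symmetric for $\langle\ ,\ \rangle$ on compactly supported forms. Therefore
$$(A\phi,\omega)=\langle A\phi,\rho^2\omega\rangle=\langle\phi,A(\rho^2\omega)\rangle=\langle\phi,\omega\rangle.\qquad\square$$

This inversion invariance is the reason for the exponent $1/2$.

Let $D_{\mathcal H}$ denote the operator $D$ on $\mathcal H$, with domain $\mathcal W=\mathcal H\cap W^{1,2}_{\rm loc}$.

**Proposition 2.** *The operator $D_{\mathcal H}$ is self-adjoint with compact resolvent. Its kernel is graded by degree, and is isomorphic to $H^*(\Omega)$ as a graded vector space.*

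*Proof. Symmetry.* For $\omega,\eta\in\mathcal W$, the identities (3) give
$$(d\omega,\eta)=\big(A\,d(\rho^2\omega),\eta\big)=\langle d(\rho^2\omega),\eta\rangle=\langle\rho^2\omega,d^*\eta\rangle=(\omega,d^*\eta).\tag{4}$$

*Self-adjointness.* Let $\phi$ range over smooth compactly supported forms. By (3), only $0$ is orthogonal to all the forms $A\phi\in\mathcal W$, so $\mathcal W$ is dense. If $D_{\mathcal H}^*\eta=\zeta$, then
$$\langle D\phi,\eta\rangle=(DA\phi,\eta)=(A\phi,\zeta)=\langle\phi,\zeta\rangle .$$
So $D\eta=\zeta$ as distributions, and $\eta\in\mathcal W$ by (E1).

*Compactness.* The map $U\omega=\rho\omega$ is an isometry from $\mathcal H$ into $L^2$, and
$$D(\rho\omega)=\rho D\omega+c(d\rho)\omega.\tag{5}$$
By (2), the last term has $L^2$ norm at most $C\|\omega\|$. By (E2), $U$ therefore takes every subset of $\mathcal W$ that is bounded in the graph norm to a precompact set. So such a subset is precompact in $\mathcal H$.

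*Cohomology.* By the spectral theorem, $N=\ker D_{\mathcal H}$ is finite dimensional and $\mathcal H=N\oplus D\mathcal W$. By (E1), $N\subset\Omega$ and $\Omega=N\oplus D\Omega$.

By (4), $\|D\omega\|^2=\|d\omega\|^2+\|d^*\omega\|^2$ on $\Omega$. So $N=\ker d\cap\ker d^*$, which is graded and orthogonal to $d\Omega$. Write a closed form in $\Omega$ as $h+d\eta+d^*\eta$, with $h\in N$ and $\eta\in\Omega$. Then $dd^*\eta=0$, so $d^*\eta=0$ by (4). Hence the space of closed forms in $\Omega$ is $N\oplus d\Omega$. $\square$

## 3. A parity lemma

**Lemma 3.** *Let $S$ be a skew-adjoint operator with compact resolvent on a real Hilbert space. Let $J$ be an orthogonal operator with $J^2=-1$ that preserves the domain of $S$. If $SJ-JS$ is bounded, then $\dim\ker S$ is even.*

*Proof.* Write $S=T+B$, where
$$T=\tfrac12(S+J^{-1}SJ),\qquad B=\tfrac12J(SJ-JS).$$
The operator $B$ is bounded and skew. So $T$ is skew-adjoint with compact resolvent, on the same domain as $S$. It commutes with $J$.

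Fix $r>\|B\|$, and let $E$ be the sum of the eigenspaces of $T^*T=-T^2$ with eigenvalue at most $r^2$. The space $E$ is finite dimensional and $J$-invariant, so **$\dim E$ is even**. The operator $T$ preserves $E$ and $E^\perp$, and on $E^\perp$ it has an inverse of norm at most $1/r$.

With respect to $E\oplus E^\perp$, write
$$S=\begin{pmatrix}\alpha&-\beta^*\\ \beta&\delta\end{pmatrix},$$
where $\alpha$ and $\delta$ are skew. The block $\delta$ differs from $T|_{E^\perp}$ by an operator of norm at most $\|B\|<r$. By the Neumann series it has a bounded inverse, which is again skew.

The equation $S(x,y)=0$ is thus equivalent to
$$y=-\delta^{-1}\beta x,\qquad(\alpha+\beta^*\delta^{-1}\beta)\,x=0 .$$
So $\ker S$ is isomorphic to the kernel of a skew endomorphism of $E$. This endomorphism has even rank, and $\dim E$ is even. Hence its kernel has even dimension. $\square$

## 4. Proof of Theorem A

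Two independent invariant vector fields span an invariant field of oriented $2$-planes, so it suffices to prove the second assertion. Let $e_1,\dots,e_m$ be a local oriented orthonormal frame of $TM$, and let $u_1,u_2$ be one of the plane field. Put
$$\Gamma=\hat c(e_1)\cdots\hat c(e_m),\qquad J=\hat c(u_1)\hat c(u_2).$$
These do not depend on the frames. They are therefore $G$-invariant orthogonal endomorphisms of $\Lambda^*T^*M$, and $\Gamma$ is parallel. The relations (1) give the following.

- Since $m\equiv1\pmod 4$, we have $\Gamma^*=(-1)^{m(m-1)/2}\Gamma=\Gamma$.
- Since $m$ is odd, $\Gamma$ exchanges even and odd forms and anticommutes with each $c(u)$. Hence $\Gamma D=-D\Gamma$.
- The map $J$ preserves the parity of forms, satisfies $J^2=-1$, and commutes with $\Gamma$ and with each $c(u)$.

Any smooth invariant bundle endomorphism acts on $\mathcal H$ and preserves $\mathcal W$. It is bounded, because its pointwise norm is a continuous function on the compact space $M/G$. Its adjoint on $\mathcal H$ is its pointwise adjoint.

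By Proposition 2, $S=\Gamma D_{\mathcal H}$ is therefore skew-adjoint with compact resolvent on the even part $\mathcal H^{\rm ev}$, and
$$\ker S\cong\bigoplus_{i\text{ even}}H^i(\Omega).$$
The commutator
$$SJ-JS=\Gamma\sum_i c(e_i)\,(\nabla_{e_i}J)$$
is an invariant bundle endomorphism, so it is bounded. By Lemma 3, $\dim\ker S$ is even. Thus $k(M,G)=0$. $\blacksquare$

## 5. The analytic semi-characteristic

### Definition

We recall the definition from [11]. Let $L$ be the space of even-degree $L^2$ forms on $M$. The invariant metric is complete by cocompactness, so the closure $D_M$ of $D$ in $L^2$ is self-adjoint [4]. Put
$$b(x)=x(1+x^2)^{-1/2},\qquad F=\Gamma\, b(D_M)|_L .$$
Let $v$ be the odd generator of $Cl_{0,1}$, with $v^2=-1$ and $v^*=-v$. The cycle $(L\otimes Cl_{0,1},-F\otimes v)$ defines the class $[\mathscr D_{\rm sig}]\in KKO^G(C_0(M),Cl_{0,1})$. Its index is
$$\operatorname{ind}_2^G[\mathscr D_{\rm sig}]=[p]\otimes_{C^*(G,C_0(M))} j^G[\mathscr D_{\rm sig}]\otimes_{C^*(G)}[\mathbf 1]\ \in\ KKO(\mathbb R,Cl_{0,1}).$$
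Here $j^G$ is Kasparov's descent map [6, §3], $\mathbf 1$ is the trivial representation, and $p$ is the projection
$$p(g,x)=\chi(g)^{1/2}\rho(x)\rho(g^{-1}x).$$
The index is read in $\mathbb Z/2$ through the Atiyah–Singer identification [2]. This sends a cycle $(V\otimes Cl_{0,1},-\Phi\otimes v)$, with $\Phi$ skew-adjoint and $\Phi^2+1$ compact, to $\dim\ker\Phi \bmod 2$.

*Remark.* In [11] the projection is written with a real parameter $t$:
$$p_t(g,x)=\frac{\chi(g)^{1-t/2}f(x)f(g^{-1}x)}{a_t(x)^2},\qquad a_t(x)^2=\int_Gf(g^{-1}x)^2\chi(g)^{1-t}\,dg.$$
Left invariance gives $a_t(gx)=\chi(g)^{(1-t)/2}a_t(x)$. It follows that $\rho=f/a_t$ is a cut-off function, and that $p=p_t$ for this choice. Our $\rho$ is arbitrary, so every $t$ is covered.

### Proof of Theorem B

*Step 1: the index is represented by $U^*FU$ on $\mathcal H^{\rm ev}$, where $U\omega=\rho\omega$.* This step unwinds the definition, as in Bunke's appendix to [8] and in [11].

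The classes $[p]$ and $[\mathbf 1]$ come from $*$-homomorphisms, namely $1\mapsto p$ and $C^*(G)\to\mathbb R$. The two products are therefore a pullback and a pushforward. We omit the factor $Cl_{0,1}$, on which $G$ acts trivially.

By definition, the descended module is the completion of $C_c(G,L)$. The operator $F$ acts pointwise. The inner product and the action of $a\in C_c(G,C_0(M))$ are
$$\langle\xi,\xi'\rangle(g)=\int_G\langle\xi(h),\xi'(hg)\rangle\,dh,\qquad (a\xi)(g)=\int_G a(h)\,\big(h\cdot\xi(h^{-1}g)\big)\,dh .$$
Integrating both formulas over $g$ shows that $\xi\mapsto\int_G\xi(g)\,dg$ identifies the pushforward along $\mathbf 1$ with $(L,F)$, where $a$ acts by
$$\pi(a)\phi=\int_Ga(h)\,(h\cdot\phi)\,dh.$$
By (3), $U^*\phi=A(\rho\phi)$. Hence $\pi(p)\phi=\rho A(\rho\phi)=UU^*\phi$. Pulling back along $1\mapsto p$ compresses $F$ to the range of $\pi(p)$. Under the isometry $U$, this compression is $U^*FU$.

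*Step 2: $b(D_M)U-U\,b(D_{\mathcal H})$ is compact.* We use the integral formula of Baaj and Julg [3], written with first-order resolvents.

The isometry $U$ maps $\mathcal W$ to compactly supported $W^{1,2}$ forms, which lie in the domain of $D_M$. By (5) and (2), the operator $R=D_MU-UD_{\mathcal H}$ is bounded. Complexify, and let $z=\pm i\sqrt{1+s^2}$ with $s\ge0$. Then
$$(D_M+z)^{-1}U-U(D_{\mathcal H}+z)^{-1}=-(D_M+z)^{-1}R\,(D_{\mathcal H}+z)^{-1}.$$
The right side is compact by Proposition 2. It is norm continuous in $s$, with norm at most $\|R\|/(1+s^2)$. Now
$$b(x)=\frac1\pi\int_0^\infty\sum_\pm\big(x\pm i\sqrt{1+s^2}\big)^{-1}ds .$$
The partial integrals are bounded by $1$ in absolute value, so this formula holds strongly for any self-adjoint operator. Thus $b(D_M)U-U\,b(D_{\mathcal H})$ is a norm-convergent integral of compact operators, and is compact.

*Conclusion.* We have $\Gamma U=U\Gamma$ and $U^*U=1$. By Step 2, $U^*FU$ is a compact perturbation of the skew-adjoint operator $\Gamma\, b(D_{\mathcal H})$ on $\mathcal H^{\rm ev}$, so the two define the same class. The kernel of the latter is the even part of $\ker D_{\mathcal H}$. By Proposition 2, its dimension mod 2 is $k(M,G)$. $\blacksquare$
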